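\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\ord{\operatorname{ord}}
\def\Vol{\operatorname{Vol}}
\def\Aut{\operatorname{Aut}}
\def\div{\operatorname{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}

\begin{document}

\title{\sc K\"ahler-Ricci Solitons as Fibres of Einstein-K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Fano manifold carrying a K\"ahler-Ricci soliton, for instance an
arbitrary toric Fano manifold. We prove that $X$ is the fibre of a Zariski
locally trivial bundle whose total space and base are both Einstein-K\"ahler
Fano manifolds. No finite symmetry of $X$ is required. The Futaki character of
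the total space is made exactly zero by an arithmetic choice of the base, which
rests on Lagrange's theorem on four squares.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold. A K\"ahler form $\omega\in c_1(X)$ is
Einstein-K\"ahler if $Ric(\omega)=\omega$. It is a K\"ahler-Ricci soliton if
$Ric(\omega)-\omega$ is the Lie derivative of $\omega$ along a holomorphic
vector field. An Einstein-K\"ahler metric can exist only when $\Aut(X)$ is
reductive \cite{Mat} and the Futaki character vanishes \cite{Fut}. Neither
condition is necessary for a soliton.

Let $T\subset\Aut(X)$ be a maximal torus. Batyrev and Selivanova \cite{BS}
called a toric Fano manifold {\bf symmetric} if the normalizer of $T$ fixes no
nontrivial character of $T$, and we use this word for all Fano manifolds. They
proved that symmetric toric Fano manifolds are Einstein-K\"ahler. They also
asked whether, in the toric case, the two necessary conditions above are
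sufficient, and whether they can hold without symmetry. Wang and Zhu \cite{WZ}
answered the first question by showing that every toric Fano manifold carries a
soliton. Nill and Paffenholz \cite{NP} answered the second one by finding
non-symmetric Einstein-K\"ahler examples of dimensions $7$ and $8$ in a
computer classification. Such examples look accidental, since the Futaki
character is a vector of rational numbers with no visible reason to vanish.

A classical way of changing the Futaki character is to pass from $X$ to a
bundle $Y\to B$ with fibre $X$ and structure group $T$. It goes back to Sakane
\cite{S} and Koiso-Sakane \cite{KS}, and was developed in \cite{PS,AJL} for
bases which are flag manifolds or products of Einstein-K\"ahler manifolds. The
Futaki character of $Y$ is then the barycenter of a measure on the moment
polytope of $X$, whose density contains a polynomial factor determined by $B$.
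Since $B$ depends on integers, its vanishing is a Diophantine condition. The
closest earlier result to ours is due to Apostolov, Lahdili and Legendre
\cite{ALL}: if $X$ has a soliton, then the canonical cone of $X\times\P^k$ has
a Ricci-flat K\"ahler cone metric for large $k$. There the obstruction is
removed by varying a real Reeb vector, so one does not in general obtain an
Einstein-K\"ahler manifold, or even an orbifold.

We show that the Diophantine condition can always be satisfied.

\begin{theo}
Let $X$ be a Fano manifold admitting a K\"ahler-Ricci soliton and
$T\subset\Aut(X)$ a maximal torus. Then there exist a Fano manifold $B$ and a
principal $T$-bundle $P\to B$ such that
\[ Y=P\times^T X \]
is a Fano manifold, both $Y$ and $B$ admit Einstein-K\"ahler metrics, and
$\Aut^0(Y)=T$.
\label{main}
\end{theo}

Together with \cite{WZ}, this gives:

\begin{coro}
Every toric Fano manifold $X$ is the fibre of a Zariski locally trivial bundle
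whose total space $Y$ is an Einstein-K\"ahler Fano manifold with the same
maximal torus and the same moment polytope. If $X$ is not symmetric, then
neither is $Y$.
\label{toric}
\end{coro}

Thus no toric Fano manifold is excluded as a fibre of an Einstein-K\"ahler
manifold, whatever its automorphism group and its Futaki character. For general
Fano manifolds some hypothesis is needed (see \ref{need}).

The theorem has its limits. Our bases are complete intersections in products
of double covers of projective spaces, so $Y$ is not toric, and we do not know
whether $Y$ in \ref{toric} can be chosen toric. We give no bound for $\dim B$.
Nor do we compare the metrics induced on the fibres with the soliton metric.

\bigskip

Section 2 collects the results on weighted solitons and on stability which we
use. Theorem \ref{main} is proved in Section 3. The idea of perturbing the
weight of the soliton comes from \cite{ALL}, and our two stability estimates
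adapt arguments of Zhuang \cite{Zh} and Abban-Zhuang \cite{AZ}. The new
ingredient is a family of bases for which the Futaki equations become linear in
free rational parameters. Section 4 contains examples.

\section{The invariants $A(v)$ and $S_g(v)$}

Let $X$ be a Fano manifold, $T\subset\Aut(X)$ a torus of dimension $l$, $M$ its
group of characters and $N=\operatorname{Hom}(M,\Z)$. The canonical action of
$T$ on $-K_X$ gives decompositions
\[ R_m:=H^0(X,-mK_X)=\bigoplus_{\chi\in M}R_{m,\chi}. \]
The measures $(\dim R_m)^{-1}\sum_\chi\dim R_{m,\chi}\,\delta_{\chi/m}$
converge to the Duistermaat-Heckman measure $\nu$. Its support is the moment
polytope $\Delta\subset M_\R$, which has dimension $l$ and contains $\chi/m$
whenever $R_{m,\chi}\neq0$.

\begin{rem}
{\rm The integral against $\nu$ of a polynomial $f$ with rational coefficients
is rational. Indeed, we may take $f$ homogeneous. By Kodaira vanishing and the
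equivariant Riemann-Roch formula, $\sum_\chi f(\chi)\dim R_{m,\chi}$ is a
polynomial in $m$. It takes rational values, so its coefficients are rational.
The integral is the quotient of one of them by the leading coefficient of
$\dim R_m$.}
\label{rational}
\end{rem}

A {\bf weight} is a smooth positive function $g$ on $\Delta$. We call it
{\bf balanced} if
\[ \int_\Delta x\,g(x)\,d\nu=0 . \]
A {\bf $g$-soliton} is a K\"ahler form $\omega\in c_1(X)$, invariant under the
maximal compact subgroup of $T$, such that
\[ Ric(\omega)-\omega=\frac{\sqrt{-1}}{2\pi}\,
\partial\overline\partial\log g(\mu_\omega), \]
where $\mu_\omega:X\to\Delta$ is the moment map. It can exist only if $g$ is
balanced. If $T$ is maximal, then a K\"ahler-Ricci soliton is, up to an
automorphism, a $g$-soliton with $g=e^{\langle x,\xi\rangle}$ for some
$\xi\in N_\R$ (see \cite{TZ,HL}).

\begin{theo} {\rm (\cite{ALL})}
Suppose that $T$ is maximal and $X$ admits a $g_0$-soliton. Then $g_0$ has an
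open neighbourhood ${\cal U}$ in $C^\infty(\Delta)$ such that $X$ admits a
$g$-soliton for every balanced weight $g\in{\cal U}$.
\label{open}
\end{theo}

Let $v=\ord_E$, where $E$ is a prime divisor on a smooth birational model
$X'\to X$. Its log discrepancy is $A_X(v)=A_X(E)=1+\ord_E K_{X'/X}$. We call a
$T$-invariant valuation {\bf toric} if it is trivial on the field $\C(X)^T$.
The toric divisorial valuations are those defined by one-parameter subgroups
of $T$.

\begin{dfn}
{\rm Choose a basis ${\cal B}_\chi$ of each space $R_{m,\chi}$. The divisor
\[ D=\frac{\sum_\chi g(\chi/m)\sum_{s\in{\cal B}_\chi}\div(s)}
{m\sum_\chi g(\chi/m)\dim R_{m,\chi}} \]
is called a {\bf $g$-basis divisor} of level $m$. For a $T$-invariant
divisorial valuation $v$, let $S_{g,m}(v)$ be the maximum of $v(D)$ over all
such $D$, and put $S_g(v)=\lim_m S_{g,m}(v)$. For $g=1$ we write $S_m(v)$
and $S(v)$.}
\end{dfn}

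The maximum is attained by any bases compatible with the filtration defined by
$v$. For $g=1$ these are the invariants of \cite{FO,BJ}, and for general $g$ we
refer to \cite{HL,RTZ}.

\begin{theo}
Suppose that $T$ is maximal and $X$ admits a $g$-soliton. Then:

{\rm (a)} $A_X(v)\geq S_g(v)$ for all $T$-invariant divisorial valuations $v$,
and equality holds only if $v$ is toric;

{\rm (b)} for every $\varepsilon\in(0,1)$ and all large $m$, the pair
$(X,(1-\varepsilon)D)$ is log canonical for every $g$-basis divisor $D$ of
level $m$.
\label{weighted}
\end{theo}

Part (a) follows from the valuative form of the reduced uniform Ding stability
of $g$-solitons, proved by Han and Li \cite{HL}. Part (b) follows from (a),
because the infimum of the log canonical thresholds of $g$-basis divisors of
level $m$ converges to $\inf_v A_X(v)/S_g(v)$ (\cite{RTZ}, the weighted version
of a theorem in \cite{BJ}).

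Finally, we need the valuative criterion of Fujita and Li \cite{Fu,Li} combined
with the equivariant Yau-Tian-Donaldson theorem \cite{CDS,T2,DS}.

\begin{theo}
Let $Y$ be a Fano manifold with an action of a torus $T$, possibly trivial.
Suppose that $A_Y(w)\geq S(w)$ for all $T$-invariant divisorial valuations $w$,
and that equality holds only if $w$ is toric. Then $Y$ admits an
Einstein-K\"ahler metric.
\label{ytd}
\end{theo}

We shall also use three standard facts. Two filtrations of a finite-dimensional
vector space have a common compatible basis. An effective divisor of
multiplicity at most $1$ at a smooth point is log canonical there. If $Z$ is a
smooth divisor in a smooth variety $V$, and $D\geq0$ does not contain $Z$, then
log canonicity of $(Z,D|_Z)$ at a point implies that of $(V,Z+D)$ (inversion of
adjunction).

\section{Main theorem}

From now on $X$ is a Fano manifold with a K\"ahler-Ricci soliton, $T$ is a
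maximal torus, and $g_0=e^{\langle x,\xi\rangle}$ is the weight of the soliton.
As $g_0$ is balanced, $0$ is an interior point of $\Delta$. If $l=0$, then $X$
is Einstein-K\"ahler and we take for $B$ a point. So we assume $l\geq1$. We fix
a basis $e_1,\ldots,e_l$ of $N$ and write $x_i=\langle x,e_i\rangle$.

Let $B$ be a Fano manifold of dimension $d$. A homomorphism
$c:M\to\operatorname{Pic}(B)$ determines a principal $T$-bundle $P$ and a
Zariski locally trivial bundle $\pi:Y=P\times^TX\to B$. The torus $T$ acts on
the fibres, and with the appropriate sign convention one has
\begin{equation}
\pi_*{\cal O}_Y(-mK_Y)=\bigoplus_\chi R_{m,\chi}\otimes
{\cal O}_B(-mK_B+c(\chi)).
\label{push}
\end{equation}
For $x\in\Delta$ and $\chi\in M\cap m\Delta$ we put
\[ L(x)=-K_B+c(x),\qquad p(x)=\frac{L(x)^d}{d!},\qquad
U_{m,\chi}=H^0(B,mL(\chi/m)). \]

\begin{dfn}
{\rm The pair $(B,c)$ is {\bf admissible} if

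(i) $L(x)$ is ample for all $x\in\Delta$;

(ii) for every prime divisor $E$ over $B$ and all large $m$, the inequality
\[ \frac1{mh}\sum_{i=1}^h\ord_E(s_i)\leq\frac12A_B(E) \]
holds for all $\chi\in M\cap m\Delta$ and all bases $s_1,\ldots,s_h$ of
$U_{m,\chi}$.}
\end{dfn}

If (i) holds, then (\ref{push}) is a sum of ample line bundles, so $Y$ is a
Fano manifold. Moreover, Kodaira vanishing and the Riemann-Roch formula give
\begin{equation}
\dim U_{m,\chi}=m^dp(\chi/m)\,(1+O(1/m)),
\label{rr}
\end{equation}
uniformly in $\chi$. The next observation is taken from Zhuang's work on
products \cite{Zh}.

\begin{prop}
Let $V$ be a finite-dimensional vector space and $U$ an $h$-dimensional space
of sections of a line bundle on a variety $E$. Then every basis of $V\otimes U$
can be divided into $h$ subsets, each of which evaluates to a basis of $V$ at a
general point of $E$.
\label{laplace}
\end{prop}

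\noindent
{\em Proof.} Evaluation at $h$ general points $b_1,\ldots,b_h$ is an
isomorphism $V\otimes U\to V^h$. A nonzero term in the Laplace expansion of its
determinant gives a partition of the basis whose $i$-th part evaluates to a
basis of $V$ at $b_i$. This is an open condition on $b_i$. \hfill $\Box$

\begin{prop}
If $(B,c)$ is admissible and $X$ admits a $p$-soliton, then $Y$ admits an
Einstein-K\"ahler metric.
\label{crit}
\end{prop}

\noindent
{\em Proof.} We check the hypothesis of \ref{ytd}. Let $w$ be a $T$-invariant
divisorial valuation of $Y$. By (\ref{push}), the weight spaces of
$H^0(Y,-mK_Y)$ are $R_{m,\chi}\otimes U_{m,\chi}$. Choose in each of them a
basis compatible with $w$, and let $D_m$ be the resulting $1$-basis divisor on
$Y$. Then $w(D_m)=S_m(w)$. The restriction of $w$ to $\C(B)$ is either trivial
or divisorial.

Suppose first that it is trivial. Then $w=\ord_F$, where $F$ is a divisor on a
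smooth $T$-equivariant model of $Y$ and $F$ dominates $B$. Let $b\in B$ be very
general. A component of the fibre $F_b$ defines a $T$-invariant divisorial
valuation $v$ of $Y_b\cong X$ with $A_X(v)=A_Y(w)$ and $v(D_m|_{Y_b})=w(D_m)$
for all $m$. By \ref{laplace}, the basis of $R_{m,\chi}\otimes U_{m,\chi}$
restricts to a union of $\dim U_{m,\chi}$ bases of $R_{m,\chi}$. In view of
(\ref{rr}), this implies
\begin{equation}
D_m|_{Y_b}\leq(1+O(1/m))\,\Theta_m,
\label{convex}
\end{equation}
where $\Theta_m$ is a convex combination of $p$-basis divisors of level $m$.
Using \ref{weighted}(a), we get
\[ S(w)\leq S_p(v)\leq A_X(v)=A_Y(w). \]
If equality holds, then $v$ is toric. Given $0\neq f\in\C(Y)^T$, we may choose
$b$ so that also $w(f)=v(f|_{Y_b})$, and this number is zero. Hence $w$ is
toric.

Suppose now that $w|_{\C(B)}=a\ord_E$, where $a>0$ and $E$ is a smooth prime
divisor on a smooth projective model $\widetilde B\to B$. Put
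$\widetilde Y=Y\times_B\widetilde B$ and let $\widetilde E$ be the preimage of
$E$. We choose the bases to be compatible also with $\ord_{\widetilde E}$.
Write the pull-back of $D_m$ as $\gamma_m\widetilde E+D_m'$, where $D'_m\geq0$
does not contain $\widetilde E$. The filtration by $\ord_{\widetilde E}$ is the
tensor product of $R_{m,\chi}$ with the filtration of $U_{m,\chi}$ by $\ord_E$.
So condition (ii) gives $\gamma_m\leq A_B(E)/2$ for large $m$.

Each graded piece of $U_{m,\chi}$ is a space of sections of a line bundle on
$E$. Applying \ref{laplace} to these pieces, we see that $D_m'$ satisfies
(\ref{convex}) on the fibre over a general point $b\in E$. Fix $\varepsilon\in
(0,1)$. By \ref{weighted}(b), the restriction of $(1-\varepsilon)D'_m$ to this
fibre is log canonical for large $m$. Take local coordinates at $b$, one of
which defines $E$. Repeated inversion of adjunction shows that
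$(\widetilde Y,\widetilde E+(1-\varepsilon)D'_m)$ is log canonical near the
fibre. The centre of $w$ maps onto $E$, so it meets this fibre. Therefore
\[ A_{\widetilde Y}(w)\geq a+(1-\varepsilon)(S_m(w)-a\gamma_m). \]
Since $A_Y(w)=A_{\widetilde Y}(w)+a(A_B(E)-1)$, letting $m\to\infty$ and
$\varepsilon\to0$ yields
\[ A_Y(w)\geq S(w)+\frac a2A_B(E)>S(w). \]
\hfill $\Box$
\bigskip

We now describe our bases. Fix integers $q,k\geq1$ and put
\[ u=k+2,\qquad \mu=16\,q(u+1)\,2^qq^{qu}. \]
The data of the construction are nonempty subsets $I_1,\ldots,I_k$ of
$\{1,\ldots,q\}$ such that no index lies in more than two of them, and, for
each index $s$, positive integers $n_s,r_s$ and a vector $\ell_s\in N$. We
require
\begin{equation}
n_s\geq\mu r_s,\qquad |\langle x,\ell_s\rangle|<r_s\quad(x\in\Delta).
\label{data}
\end{equation}
Put $d_s=n_s+1-r_s-\#\{j:s\in I_j\}$, a positive integer. Let
$Z_s\to\P^{n_s}$ be a double cover branched along a smooth hypersurface of
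degree $2d_s$, and let $H_s$ be the pull-back of the hyperplane class. Define
\[ B\subset Z_1\times\cdots\times Z_q \]
as the intersection of $k$ general divisors of classes $\sum_{s\in I_j}H_s$,
$j=1,\ldots,k$. By Bertini's theorems $B$ is smooth and connected, and by
adjunction $-K_B=\sum_sr_sH_s$. We set
$c(\chi)=\sum_s\langle\chi,\ell_s\rangle H_s$. Then
\[ L(x)=\sum_sz_sH_s,\qquad z_s=r_s+\langle x,\ell_s\rangle\in(0,2n_s/\mu). \]
It is essential that $\mu$ depends only on $q$ and $k$. In particular, if
$\ell_s=0$, then the ratio $n_s/r_s$ may be any rational number $\geq\mu$.

\begin{prop}
Every pair $(B,c)$ constructed in this way is admissible.
\label{base}
\end{prop}

\noindent
{\em Proof.} Condition (i) is clear. Let $E$ be a prime divisor over $B$ and
$b$ a point of its centre. We cut $B$ successively by pull-backs of general
hyperplanes through the images of $b$, taking $\kappa_s=n_s-u$ hyperplanes from
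$\P^{n_s}$. This gives a flag
\[ B=B_0\supset B_1\supset\cdots\supset B_K=:B'\ni b,\qquad
K=\sum_s\kappa_s. \]

All $B_i$ are integral and smooth at $b$. To see this, suppose that $B_i$ has
these properties and has codimension $k$ in a product of double covers of
linear spaces $\P^{n_t'}$, the product being smooth at $b$. Suppose that the
next hyperplane is taken in the factor $s$, so that $n'_s\geq k+3$. The fibres
of $B_i\to\P^{n'_s}$ have codimension at least $n'_s-k\geq3$, and its
differential at $b$ has rank at least $n'_s-k-1\geq2$. Hence $B_{i+1}$ and the
new product are smooth at $b$. By Bertini's theorem $B_{i+1}$ is irreducible
and generically reduced. Being a local complete intersection, it is reduced.

Let $x=\chi/m\in\Delta$ and $0\neq\sigma\in U_{m,\chi}$. Divide $\sigma$ by the
highest possible power $\alpha_1$ of the equation of $B_1$, restrict the result
to $B_1$, and continue along the flag. We obtain a vector
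$\alpha\in\Z_{\geq0}^K$ and a nonzero section of $\sum_s\beta_sH_s$ on $B'$.
Here $\beta_s$ is $mz_s$ minus the sum of those $\alpha_i$ which belong to the
factor $s$. Since $u>k$, the variety $B'$ is covered by curves on which only
$H_s$ has nonzero degree. Thus $\beta_s\geq0$.

The lexicographic order on the vectors $\alpha$ defines a filtration of
$U_{m,\chi}$. Write $\Vol_B(z)=(\sum z_sH_s)^d/d!$, and similarly for $B'$. The
graded piece with index $\alpha$ has dimension at most
\begin{equation}
h^0\Big(B',\sum_s\beta_sH_s\Big)\leq\Vol_{B'}(\beta)+O(m^{\dim B'-1}).
\label{piece}
\end{equation}
This bound is uniform in $\beta$: pull back to a resolution, add a fixed
sufficiently ample divisor, and use Kodaira vanishing.

Take a basis $\sigma_1,\ldots,\sigma_h$ of $U_{m,\chi}$ compatible with this
filtration and with $\ord_E$. It suffices to prove (ii) for this basis. Denote
by $\overline\alpha_i$ and $\overline\beta_s$ the mean values of $\alpha_i/m$
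and $\beta_s/m$ over the basis. In multi-index notation,
\[ \Vol_{B'}(\beta)=\sum_a(H^{a+\kappa}\cdot B)\frac{\beta^a}{a!},\qquad
\Vol_B(z)\geq\sum_a(H^{a+\kappa}\cdot B)\frac{z^{a+\kappa}}{(a+\kappa)!}, \]
where $|a|=\dim B'$, $0\leq a_s\leq u$, and all coefficients are nonnegative.
After rescaling $\alpha$ and $\beta$ by $m$, Dirichlet's integral reads
\[ \int_{\alpha\geq0,\ \beta\geq0}\frac{\beta^a}{a!}\,d\alpha=
\frac{z^{a+\kappa}}{(a+\kappa)!}. \]
Inserting a factor $\alpha_i$ belonging to $s$ multiplies the integral by
$z_s/(a_s+\kappa_s+1)$. Inserting $\beta_s$ multiplies it by
$(a_s+1)z_s/(a_s+\kappa_s+1)$. From (\ref{rr}) and (\ref{piece}) we therefore
get, uniformly in $x\in\Delta$,
\begin{align*}
\overline\alpha_i&\leq\frac{z_s}{\kappa_s+1}+o(1)\leq\frac4\mu+o(1),\\
\overline\beta_s&\leq\frac{(u+1)z_s}{n_s+1}+o(1)\leq\frac{2(u+1)}\mu+o(1).
\end{align*}

Put $\Gamma_0=(mh)^{-1}\sum_j\div(\sigma_j)$ and
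$\Gamma_i=(\Gamma_{i-1}-\overline\alpha_iB_i)|_{B_i}$. These are effective
divisors, and the class of $\Gamma_K$ is $\sum\overline\beta_sH_s$. The divisor
$H_+=\sum H_s$ is ample and base point free, and
\[ (H_+^{\dim B'}\cdot B')\leq 2^q\frac{(qu)!}{(u!)^q}\leq2^qq^{qu}. \]
Intersecting $\Gamma_K$ with general members of $|H_+|$ through $b$, we find
\[ \operatorname{mult}_b\Gamma_K\leq2^qq^{qu}\sum_s\overline\beta_s\leq
\frac18+o(1). \]
So for large $m$ the pair $(B',2\Gamma_K)$ is log canonical at $b$, and
$2\overline\alpha_i\leq1$ for all $i$. Inversion of adjunction along the flag
shows that $(B,2\Gamma_0)$ is log canonical at $b$. Hence
$2\ord_E\Gamma_0\leq A_B(E)$. \hfill $\Box$
\bigskip

To compute $p$, consider the graph whose vertices are the sets $I_j$, and in
which every index $s$ lying in two of these sets is an edge joining them. A
matching is a possibly empty set of pairwise disjoint edges.

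\begin{prop}
Put $\lambda_j=\sum_{s\in I_j}n_s/z_s$. Up to a positive constant factor,
\[ p(x)=\prod_sz_s^{n_s}\cdot\sum_{\cal M}\ \prod_{s\in{\cal M}}
\Big(-\frac{n_s}{z_s^2}\Big)\prod_{j\ \mbox{\scriptsize\rm not covered by}\
{\cal M}}\lambda_j , \]
where ${\cal M}$ runs over all matchings.
\label{match}
\end{prop}

\noindent
{\em Proof.} The volume polynomial of $\prod Z_s$ is
$2^q\prod_sz_s^{n_s}/n_s!$. Passing to a divisor of class
$\sum_{s\in I_j}H_s$ amounts to applying
$\partial_j=\sum_{s\in I_j}\partial/\partial z_s$. Thus $p$ is proportional to
$\partial_1\cdots\partial_k\,e^\Phi$ with $\Phi=\sum n_s\log z_s$. This equals
$e^\Phi$ times the sum, over all partitions of $\{1,\ldots,k\}$, of the
products of the derivatives of $\Phi$ corresponding to the blocks. A block
$\{j\}$ contributes $\lambda_j$, a block $\{j,j'\}$ contributes
$-\sum_{s\in I_j\cap I_{j'}}n_s/z_s^2$, and larger blocks contribute zero.
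\hfill $\Box$
\bigskip

We can now solve the Diophantine problem.

\begin{theo}
Let ${\cal U}$ be an open neighbourhood of $g_0$ in $C^\infty(\Delta)$. Then
there is an admissible pair $(B,c)$ such that $p$ is balanced and a positive
multiple of $p$ belongs to ${\cal U}$.
\label{exact}
\end{theo}

\noindent
{\em Proof.} Take $q=22l+1$ and $k=8l+1$. This fixes $\mu$. We first find a
balanced weight of a special shape and then realize it by a base.

{\em Step 1.} For an integer $\rho>\max_i\max_\Delta|x_i|$ put
\[ \psi(y)=\frac{\rho+y}{3\rho+2y}=\frac13+\frac y{9\rho+6y},\qquad
G(x)=\prod_{i=1}^l\Big(1+\frac{x_i}\rho\Big)^{4\mu\rho}(3\psi(x_i))^{-4}. \]
As $\rho\to\infty$, the function $G$ tends to $e^{4\mu\sum x_i}$ in
$C^\infty(\Delta)$. Since $0$ is interior to $\Delta$, the function
$\zeta\mapsto\int e^{\langle x,\zeta\rangle}G\,d\nu$ on $N_\R$ is strictly
convex and proper. Let $\zeta_\rho$ be its minimum point. Then
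$g_\rho=e^{\langle x,\zeta_\rho\rangle}G$ is balanced. The limit function has
its unique minimum at $\xi-4\mu\sum e_i$, so $\zeta_\rho$ converges to this
point and $g_\rho\to g_0$. Because $g_\rho$ is balanced,
\[ 9\rho\int_\Delta x_j\psi(x_i)g_\rho\,d\nu\longrightarrow
\int_\Delta x_ix_jg_0\,d\nu, \]
and the matrix on the right is positive definite. Fix $\rho$ so large that
$g_\rho\in{\cal U}$ and the matrix on the left is invertible. Put
\[ \tau=\frac1{9\rho^2(4l+1)\mu^2}. \]

{\em Step 2.} For a weight $f$ and $t\in\R^l$ consider
\[ g_{f,t}=f\,G\cdot\Big(1-\sum_{i=1}^lt_i\psi(x_i)\Big). \]
The condition $\int xg_{f,t}\,d\nu=0$ is the linear system
\begin{equation}
\sum_{i=1}^lt_i\int_\Delta x_j\psi(x_i)fG\,d\nu=\int_\Delta x_jfG\,d\nu,
\qquad j=1,\ldots,l.
\label{linear}
\end{equation}
For $f$ close to $e^{\langle x,\zeta_\rho\rangle}$ it has a unique solution
$t(f)$, which depends continuously on $f$. The smooth map
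$\zeta\mapsto t(e^{\langle x,\zeta\rangle})$ vanishes at $\zeta_\rho$. Its
differential there is invertible, since the differential of the right side of
(\ref{linear}) is the positive definite matrix
$(\int x_ix_jg_\rho\,d\nu)$. Hence we can choose $\zeta$ near $\zeta_\rho$ so
that $f=e^{\langle x,\zeta\rangle}$ satisfies
\begin{equation}
t(f)\in(0,\tau)^l,\qquad g_{f,t(f)}\in{\cal U}.
\label{good}
\end{equation}
For a large integer $r$ put
$n_i^\pm=\lceil r(\mu+\max(\pm\zeta_i,0))\rceil$, where
$\zeta=\sum\zeta_ie_i$. The polynomials
\[ f_r(x)=\prod_{i=1}^l\Big(1+\frac{x_i}r\Big)^{n_i^+}
\Big(1-\frac{x_i}r\Big)^{n_i^-} \]
converge to $e^{\langle x,\zeta\rangle}$ in $C^\infty(\Delta)$. Fix
$r\geq\rho$ such that $f_r$ satisfies (\ref{good}), and put $t=t(f_r)$. The
functions $G$ and $\psi(x_i)G$ are polynomials with rational coefficients. By
\ref{rational}, the system (\ref{linear}) for $f_r$ has rational coefficients.
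Thus $t\in\Q^l$.

{\em Step 3.} By Lagrange's theorem a positive rational number is a sum of at
most four nonzero rational squares. The identity $a^2=(3a/5)^2+(4a/5)^2$ allows
us to use exactly four. So we can write
\[ (4l+1)\mu^2t_i=a_{i1}^2+a_{i2}^2+a_{i3}^2+a_{i4}^2,\qquad a_{ij}\in\Q_{>0}.
\]
Since $t_i<\tau$, we have $a_{ij}<1/(3\rho)$.

Name the $8l+1$ subsets $I_0$, $I'_{ij}$, $I''_{ij}$, where $1\leq i\leq l$ and
$1\leq j\leq4$. The $22l+1$ indices $s$ are listed in the following table. Each
row describes one index for every value of the labels occurring in it.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
\mbox{subsets containing } s & n_s,\ r_s & \ell_s\\ \hline
I_0,\ I'_{ij} & n_s=\mu\rho,\ r_s=\rho & 0\\
I'_{ij},\ I''_{ij} & n_s=\mu\rho,\ r_s=\rho & 0\\
I''_{ij} & n_s=\mu\rho,\ r_s=\rho & e_i\\
I''_{ij} & n_s/r_s=\mu+a_{ij} & 0\\
I'_{ij} & n_s/r_s=\mu/(\rho a_{ij})-2\mu & 0\\
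I_0\ \mbox{(one index)} & n_s/r_s=\mu+\sum_{i,j}a_{ij} & 0\\
\mbox{none} & n_s=n_i^\pm,\ r_s=r & \pm e_i
\end{array}
\]
All the prescribed ratios are rational and at least $\mu$. So (\ref{data})
holds, and $(B,c)$ is admissible by \ref{base}.

The graph consists of $4l$ paths $I_0-I'_{ij}-I''_{ij}$ joined at $I_0$. On
every edge $n_s/z_s^2=\mu/\rho=:\eta$. At the vertices we have
\begin{gather*}
\lambda_0=(4l+1)\mu+\sum_{i,j}a_{ij},\qquad
\lambda'_{ij}=\frac\eta{a_{ij}},\\
\lambda''_{ij}=2\mu+\frac{\mu\rho}{\rho+x_i}+a_{ij}=
\frac\mu{\psi(x_i)}+a_{ij}.
\end{gather*}
Put $Q_{ij}=\lambda'_{ij}\lambda''_{ij}-\eta=\eta\mu/(a_{ij}\psi(x_i))$. Sort
the matchings according to the edge, if any, which covers $I_0$. The sum in
\ref{match} then becomes
\[ \prod_{i,j}Q_{ij}\cdot\Big(\lambda_0-\sum_{i,j}
\frac{\eta\lambda''_{ij}}{Q_{ij}}\Big)
=\prod_{i,j}Q_{ij}\cdot\Big((4l+1)\mu-\sum_{i,j}
\frac{a_{ij}^2\psi(x_i)}\mu\Big). \]
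This is a positive multiple of
$\prod_i\psi(x_i)^{-4}\cdot(1-\sum_it_i\psi(x_i))$. The factor
$\prod_sz_s^{n_s}$ is a positive multiple of
$f_r(x)\prod_i(1+x_i/\rho)^{4\mu\rho}$. Therefore $p$ is a positive multiple of
$g_{f_r,t}$, which is balanced and lies in ${\cal U}$. \hfill $\Box$
\bigskip

\noindent
{\bf Proof of Theorem \ref{main}.} Take ${\cal U}$ from \ref{open} and $(B,c)$
from \ref{exact}. Then $X$ admits a $p$-soliton, and $Y$ is Einstein-K\"ahler
by \ref{crit}. Condition (ii) with $\chi=0$ gives $S(v)\leq A_B(v)/2$ for all
divisorial valuations $v$ of $B$. So $B$ is Einstein-K\"ahler by \ref{ytd}. The
reductive group $\Aut^0(B)$ is trivial, because a nontrivial one-parameter
subgroup would define a valuation with $A_B(v)=S(v)$.

Consequently every vector field on $Y$ is tangent to the fibres. Let
$\bigoplus_\chi{\mathfrak g}_\chi$ be the weight decomposition of the Lie
algebra of $\Aut(X)$. The Lie algebra of $\Aut(Y)$ is then
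\[ \bigoplus_\chi{\mathfrak g}_\chi\otimes H^0(B,c(\chi)). \]
All vectors $\pm e_i$ occur among the $\ell_s$. So for $\chi\neq0$ some $H_s$
has a negative coefficient in $c(\chi)$. Since $B$ is covered by curves on
which only $H_s$ has nonzero degree, $H^0(B,c(\chi))=0$. Thus $\Aut^0(Y)$ is
the connected centralizer of $T$ in $\Aut(X)$. It is reductive by \cite{Mat}
and has $T$ as a central maximal torus, so it equals $T$. \hfill $\Box$
\bigskip

\noindent
{\bf Proof of Corollary \ref{toric}.} By \cite{WZ}, Theorem \ref{main} applies
to $X$. Formulas (\ref{push}) and (\ref{rr}) show that $\Delta$ is the moment
polytope of $Y$. Hence $\Aut(Y)$ acts on $M$ by lattice symmetries of $\Delta$.
All such symmetries are induced by automorphisms of the toric manifold $X$. So
a character fixed by the normalizer of $T$ in $\Aut(X)$ is fixed by $\Aut(Y)$.
\hfill $\Box$

\section{Some examples}

We compare the construction with known Einstein-K\"ahler bundles, and then
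apply it to fibres which are not Einstein-K\"ahler.

\begin{exam}
{\rm Let $X=\P^1$, so that $\nu$ is uniform on $[-1,1]$. For Sakane's manifold
$\P({\cal O}\oplus{\cal O}(k,-k))$ over $\P^m\times\P^m$, where
$1\leq k\leq m$, the polynomial $p$ is proportional to
\[ (m+1+kx)^m(m+1-kx)^m. \]
It is even because the manifold is symmetric \cite{S,BS}. The $7$-fold of Nill
and Paffenholz \cite{NP} is a $\P^1$-bundle over $(\P^1)^3\times\P^3$, and $p$
is proportional to $(2-x)^3(4+2x)^3$. This polynomial is again even, although
no automorphism reverses the sign of $x$. Theorem \ref{exact} needs no such
coincidence.}
\end{exam}

\begin{exam}
{\rm Let $X$ be the blow-up of $\P^2$ at a point. Its automorphism group is not
reductive and its Futaki character is nonzero. The polytope $\Delta$ is given
by $x_1,x_2\geq-1$ and $|x_1+x_2|\leq1$. A weight depending only on
$y=x_1+x_2$ is balanced exactly when
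\[ \int_{-1}^1y(2+y)\,p(y)\,dy=0. \]
There is only one equation, and a simpler base suffices. Take $q=3$, $k=1$,
$I_1=\{1,2\}$, $\ell_1=-\ell_3=e_1+e_2$, $\ell_2=0$ and $n_1=\mu r_1$. By
\ref{match}, $p$ is proportional to
\[ (r_1+y)^{n_1-1}(r_3-y)^{n_3}(r_1+y+\theta),\qquad \theta=n_1r_2/n_2 . \]
Here $\theta$ may be any rational number in $(0,r_1]$, and the equation is
linear in $\theta$. The soliton weight is $e^{-\gamma y}$ with $\gamma>0$. As
in Steps 1 and 2 above, one takes $r_1$ large, and then $r_3$ large with a
suitable ratio $n_3/r_3$ near $\mu+\gamma$, so that the solution $\theta$ falls
in the allowed interval. With several equations, a product of such bases would
lead to a multilinear system. The purpose of the graph in \ref{exact} is to
make the system linear.}
\end{exam}

\begin{exam}
{\rm Every horospherical Fano manifold carries a K\"ahler-Ricci soliton
\cite{De}. So does every del Pezzo surface, being toric or Einstein-K\"ahler
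\cite{WZ,T0}. All these manifolds are therefore fibres of Einstein-K\"ahler
Fano manifolds.}
\end{exam}

\begin{exam}
{\rm Tian \cite{T1} found Fano threefolds $X$ with finite automorphism group
and no Einstein-K\"ahler metric. Let $Y\to B$ be a holomorphic fibre bundle
with such a fibre, where $Y$ is a Fano manifold. Then $B$ is simply connected
and the structure group is finite, so $Y=X\times B$. An Einstein-K\"ahler
metric on a product forces one on each factor (see \cite{Zh,CDS}). Hence $Y$
has none, and Theorem \ref{main} does not extend to all Fano manifolds.}
\label{need}
\end{exam}

\end{document}
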